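\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathsf D}
\newcommand{\Dbc}{\mathsf D^{\mathsf b}_{\mathsf c}}
\newcommand{\Dbf}{\mathsf D^{\mathsf b}_{\mathsf f}}
\newcommand{\Dpf}{\mathsf D^{+}_{\mathsf f}}
\newcommand{\OX}{\mathcal O_X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\RH}{\mathsf R\mathcal Hom_X}
\newcommand{\Rhom}{\operatorname{\mathsf RHom}_R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dt}[1]{\otimes^{\mathsf L}_{#1}}
\newcommand{\Shift}{\mathsf\Sigma}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
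\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}{}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Rigidity without reflexivity]{Rigidity for complexes over schemes,\\
without reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Avramov, Iyengar
and Lipman that classifies the complexes rigid with respect to a
semidualizing complex $A$ on a noetherian scheme. Along the support of a
rigid complex, a dimension count and Nakayama's lemma produce local
isomorphisms to $A$. The rigid structure normalizes these, and then they
glue. Derived reflexivity and invertible complexes, on which the original
proof rests, are not used.
\end{abstract}

\maketitle
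\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A rigid structure on a complex is an isomorphism from the complex to a
suitable `square' of it. Van den Bergh \cite{VdB} introduced such
structures for dualizing complexes over noncommutative algebras, and
Yekutieli and Zhang \cite{YZ} applied them to commutative duality theory.
Avramov, Iyengar and Lipman defined rigidity relative to any semidualizing
complex and classified the rigid complexes, first over rings \cite{AIL1}
and then over schemes \cite{AIL2}. They deduce the classification from a
theory of derived reflexivity. Here we prove it directly.
\medskip

We begin with the definitions, the statements and an outline of the
argument. Earlier proofs are discussed afterwards.
\medskip

For a noetherian scheme $X$, write $\D(X)$ for the derived category of all
$\OX$-modules, and $\Dbc(X)$ for its subcategory of complexes with bounded
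coherent cohomology. Fix a \emph{semidualizing} complex $A$. This means
that $A\in\Dbc(X)$ and that the homothety map
$\chi^A\colon\OX\to\RH(A,A)$ is an isomorphism. For an object $F$ and a
morphism $\phi$ of $\D(X)$ put
\[
F^\dagger:=\RH(F,A),\qquad S(F):=\RH(F^\dagger,F),\qquad
S(\phi):=\RH(\phi^\dagger,\phi).
\]
Thus $S$ is a covariant functor. An \emph{$A$-rigid pair} $(F,\rho)$
consists of a complex $F\in\Dbc(X)$ and an isomorphism
$\rho\colon F\iso S(F)$; one then calls $F$ an \emph{$A$-rigid complex}
and $\rho$ a \emph{rigidifying isomorphism}. A \emph{morphism}
$(F,\rho)\to(G,\sigma)$ is a map $\phi\colon F\to G$ in $\D(X)$ with
$\sigma\phi=S(\phi)\rho$.

The main result is Theorem~3 of \cite{AIL2}. We prove it as
Example~\ref{canonical} and Theorem~\ref{main}.

\begin{itheorem}\label{imain}
Let $X$ be a noetherian scheme and $A$ a semidualizing complex on $X$.

If $I$ is a quasi-coherent ideal of $\OX$ with $I^2=I$, then $IA$ has a
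canonical rigidifying isomorphism $\rho_I$. Any $A$-rigid pair is
isomorphic to $(IA,\rho_I)$ for exactly one such $I$, and by exactly one
isomorphism.
\end{itheorem}

The proof has two steps. Section~\ref{rings} treats a closed point of the
support of a rigid complex $F$ on an affine scheme. A dimension count
shows that the derived fiber of $F^\dagger$ there is one-dimensional. We
lift a basis vector to a class in $H^0(X,F^\dagger)$. Such a class is
already a morphism $F\to A$, and its cone vanishes near the point.

Section~\ref{schemes} passes to an arbitrary $X$. Two local isomorphisms
$F\to A$ differ by a unit, and $S$ is quadratic in scalars, so exactly one
of them respects the rigid structures. These distinguished isomorphisms
agree on overlaps, and glue.

In \S\ref{consequences} we read off the more detailed forms of the
classification, \cite[3.1.7 and 3.2.1]{AIL2}, and also the gluing theorem
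\cite[Theorem~4]{AIL2}:

\begin{itheorem}\label{igluing}
Let $(V_\alpha)$ be an open cover of $X$, and for each $\alpha$ let
$(F_\alpha,\rho_\alpha)$ be an $A|_{V_\alpha}$-rigid pair. If these pairs
are isomorphic on all overlaps, then some $A$-rigid pair restricts to each
of them, up to isomorphism. It is unique up to unique isomorphism.
\end{itheorem}

Apart from textbook homological algebra, we use only the general
properties of derived functors listed in Appendix~\ref{background}. No
result of \cite{AIL1} or \cite{AIL2} is assumed.
\medskip

We now compare the argument with earlier work.
\medskip

The proof in \cite[3.1.7]{AIL2} starts from the classification over rings
\cite[7.2]{AIL1}, which reduces it to the case $\Supp F=X$. Next,
$L=F^\dagger$ is an invertible sheaf, by \cite[4.9]{AIL1}. The theory of
invertible complexes shows that $L$ and $L\dt XL$ are derived
$A$-reflexive \cite[1.5.4]{AIL2}. Reflexivity then passes from $F^\dagger$
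to $F$, by \cite[1.3.3]{AIL2}, which rests on \cite[2.1]{AIL1}. Dualizing
$\rho$ now gives $L\dt XL\simeq L$, hence $L\simeq\OX$, hence $F\simeq A$.
The isomorphism of \emph{pairs} is the subject of a further theorem
\cite[3.2.1]{AIL2}.

Two changes remove most of this chain. We use a generator of $F^\dagger$
as a map $F\to A$, so $F$ need not be recovered from its dual, and no
biduality map occurs. We also normalize the isomorphisms while they are
still local. Consequently there is no separate line bundle to trivialize,
and the computation that gives uniqueness gives global existence too.

The individual tools are not new. The dimension count is the comparison of
Bass and Poincar\'e series behind \cite[4.9]{AIL1}, and is the part of the
original existence proof that we keep; for the underlying formula see
\cite[1.5.3]{AF}. Testing rigidity at residue fields occurs already in the
proof of \cite[Theorem~0.2]{YZ}. Lemma~\ref{nakayama} is an elementary case
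of results of Foxby and Iyengar \cite{FI} on unbounded complexes. That
$\Rhom(-,C)$ detects isomorphisms on the support of $C$ is well known; see
\cite[2.5]{SW}. Rescaling an isomorphism to make it rigid is due to
Yekutieli \cite[5.2]{Ye}, and is used in \cite{YZ,AIL1,AIL2}. Gluing
morphisms in the absence of negative Ext sheaves is a standard device from
\cite[3.2.2]{BBD}. We prove each of these facts in the form needed.

\section{Rigidity over rings}\label{rings}

\emph{In this section $R$ is a commutative noetherian ring, $\fm$ is a
maximal ideal, and $k=R/\fm$. Complexes are graded cohomologically.}

\subsection{Tests at the residue field}

Let $\Dpf(R)\subseteq\D(R)$ consist of the complexes $N$ such that
$H^i(N)$ is finitely generated for all $i$ and zero for $i\ll0$. Let
$\Dbf(R)$ consist of those for which it is also zero for $i\gg0$. Set
\[
T^i(N):=H^i(k\dt RN),\qquad E^i(N):=\Ext^i_R(k,N),
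\]
and write $T(N)$ and $E(N)$ for the resulting graded $k$-vector spaces.

For $N\in\Dpf(R)$, a resolution of $k$ by finite free modules shows that
$E^i(N)$ is finite-dimensional, is zero for $i\ll0$, and is isomorphic to
$\Ext^i_{R_\fm}(k,N_\fm)$. Likewise, resolving $N$ shows that
$\Rhom(N,G)\in\Dpf(R)$ whenever $N,G\in\Dbf(R)$.

\begin{remark}
For all $N,G\in\D(R)$ and $n\in\mathbb Z$ there is a $k$-linear isomorphism
\begin{equation}\label{formula}
E^n\bigl(\Rhom(N,G)\bigr)\cong
\prod_{i\in\mathbb Z}\Hom_k\bigl(T^i(N),E^{n+i}(G)\bigr).
\end{equation}
Indeed, by adjunction the left side is $\Ext^n_R(k\dt RN,G)$. The complex
$k\dt RN$ is represented by a complex of $k$-vector spaces, so it is
isomorphic to $\bigoplus_i\Shift^{-i}T^i(N)$.
\end{remark}

We need Nakayama's lemma for complexes that may be unbounded above.

\begin{lemma}\label{nakayama}
Let $N$ be a complex in $\Dpf(R)$.
\begin{enumerate}[\quad\rm(1)]
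\item If $T^i(N)=0$ for all $i>n$, then $H^i(N)_\fm=0$ for all $i>n$, and
the natural map $H^n(N)\to T^n(N)$ is surjective.
\item The conditions $T(N)=0$, $N_\fm\simeq0$ and $E(N)=0$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\fm$, the cone $N'$ of $a\colon N\to N$ lies in $\Dpf(R)$, and
$H^i(N)/aH^i(N)$ embeds in $H^i(N')$. By Nakayama's lemma, $H^i(N')_\fm=0$
implies $H^i(N)_\fm=0$. Let $K$ be the Koszul complex on generators
$a_1,\dots,a_r$ of $\fm$. Iterating, we obtain
\begin{equation}\label{koszul}
H^i(K\otimes_RN)=0\implies H^i(N)_\fm=0.
\end{equation}
The cohomology of $K$ is finitely generated, is killed by $\fm$, and lies
in degrees $\le0$. Hence $K$ is built by finitely many extensions from
complexes $\Shift^jk$ with $j\ge0$.

(1) For $j\ge0$ the complex $\Shift^jk\dt RN$ has no cohomology in degrees
$>n$. Therefore neither has $K\otimes_RN$, nor, by \eqref{koszul}, has
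$N_\fm$. Right exactness of the tensor product now gives
$T^n(N)\cong H^n(k\dt{R_\fm}N_\fm)\cong k\otimes_RH^n(N)$.

(2) If $N_\fm\simeq0$ then $T(N)$ and $E(N)$ vanish, as both can be
computed over $R_\fm$. If $T(N)=0$ then $N_\fm\simeq0$ by (1). If $E(N)=0$
then $\Rhom(K,N)\simeq0$, because $K$ is built from shifts of $k$. By
self-duality of $K$ this complex is $\Shift^{-r}K\otimes_RN$, so
\eqref{koszul} gives $N_\fm\simeq0$.
\end{proof}

\subsection{The comparison map}

A complex $C\in\Dbf(R)$ is \emph{semidualizing} if the homothety map
$R\to\Rhom(C,C)$ is an isomorphism.

\begin{proposition}\label{comparison}
Let $C$ be semidualizing, let $M\in\Dbf(R)$ satisfy $M_\fm\not\simeq0$,
and set $L:=\Rhom(M,C)$.

If $M\simeq\Rhom(L,M)$, then there is a morphism $\psi\colon M\to C$ in
$\D(R)$ such that $\psi_\fm$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{nakayama}(2) there is a least integer $d$ with
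$E^d(M)\ne0$. For each integer $j$, the hypothesis and \eqref{formula} give
\[
E^{d-j}(M)\cong\prod_{i\in\mathbb Z}
\Hom_k\bigl(T^i(L),E^{d-j+i}(M)\bigr).
\]
The left side is finite-dimensional, and the factor of index $i=j$ on the
right is $\Hom_k(T^j(L),E^d(M))$. Consider three cases in turn.
\begin{itemize}
\item For $j>0$ the left side is zero, so $T^j(L)=0$.
\item For $j=0$ all factors with $i\ne0$ now vanish, so $\dim_kT^0(L)=1$.
\item For $j<0$ the factor with $i=0$ already has the dimension of the
left side, so $T^j(L)=0$.
\end{itemize}
Thus $T(L)$ is one-dimensional, in degree zero. By
Lemma~\ref{nakayama}(1), a basis vector lifts to an element
$\psi\in H^0(L)=\Hom_{\D(R)}(M,C)$.

Let $N\in\Dbf(R)$ be a cone of $\psi$. Applying $\Rhom(-,C)$ gives an
exact triangle
\[
\Rhom(N,C)\longrightarrow R\xrightarrow{\ 1\mapsto\psi\ }L
\longrightarrow
\]
in which $T(R)\to T(L)$ is bijective, by the choice of $\psi$. So $T$
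vanishes on $\Rhom(N,C)$, and by Lemma~\ref{nakayama}(2) so does $E$. In
view of \eqref{formula}, either $T(N)=0$ or $E(C)=0$. The latter is
impossible, since it would give $E(R)\cong E(\Rhom(C,C))=0$. Hence
$T(N)=0$, that is, $N_\fm\simeq0$.
\end{proof}

\section{Rigidity over schemes}\label{schemes}

\emph{In this section $X$ is a noetherian scheme and $A$ is a
semidualizing complex on $X$.}

\subsection{Rigid complexes}

The support $\Supp F$ of a complex $F$ is the set of points $x$ with
$F_x\not\simeq0$. It is closed when $F\in\Dbc(X)$.

The isomorphism $\chi^A$ has two immediate consequences. First, $A$
vanishes on no nonempty open set, so $\Supp A=X$. Second, for each open
$V\subseteq X$, multiplication identifies $\Gamma(V,\OX)$ with the
endomorphism ring of $A|_V$ in $\D(V)$; see \ref{functors}(b).

By \ref{functors}, the functor $S$ commutes with restriction to open sets,
and it satisfies $S(a\phi)=a^2S(\phi)$ for $a\in\Gamma(X,\OX)$.

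\begin{example}\label{canonical}
The complex $A$ is rigidified by the composite
\[
\rho^A\colon A\simeq\RH(\OX,A)
\xrightarrow{\ \RH(\chi^A,A)^{-1}\ }\RH(A^\dagger,A).
\]

Let $I$ be a quasi-coherent ideal with $I^2=I$. By Nakayama's lemma each
stalk of $I$ is the zero ideal or the unit ideal. So the coherent sheaves
$I$ and $\OX/I$ have complementary supports, and $I\mapsto\Supp I$ is a
bijection from such ideals to the open-and-closed subsets of $X$.

Put $U=\Supp I$. Restriction identifies $\D(X)$ with
$\D(U)\times\D(X\setminus U)$, and $IA$ corresponds to $(A|_U,0)$. The
\emph{canonical} rigidifying isomorphism $\rho_I$ of $IA$ is the one
corresponding to $(\rho^A|_U,0)$. It is the structure defined in
\cite[3.1.5]{AIL2}. Note that $\Supp IA=U$.
\end{example}

\begin{lemma}\label{local}
If $F$ is $A$-rigid, then each point of\/ $\Supp F$ has an open
neighborhood $V$ in $X$ with $F|_V\simeq A|_V$. In particular, $\Supp F$
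is open and closed.
\end{lemma}

\begin{proof}
We may assume $X=\Spec R$. By \ref{affine} we have $F\simeq M^\sim$ and
$A\simeq C^\sim$, with $M,C\in\Dbf(R)$ and $C$ semidualizing, and
$F^\dagger\simeq L^\sim$ for $L=\Rhom(M,C)$. Rigidity gives the first of
the following isomorphisms, all natural in $P\in\D(R)$:
\begin{align*}
\Hom_{\D(R)}(P,M)
&\cong\Hom_{\D(X)}\bigl(P^\sim,\RH(L^\sim,M^\sim)\bigr)\\
&\cong\Hom_{\D(X)}\bigl((P\dt RL)^\sim,M^\sim\bigr)\\
&\cong\Hom_{\D(R)}\bigl(P,\Rhom(L,M)\bigr).
\end{align*}
Thus $M\simeq\Rhom(L,M)$, by Yoneda's lemma.

Given a prime $\mathfrak p\in\Supp F$, choose a maximal ideal
$\fm\supseteq\mathfrak p$. Then $M_\fm\not\simeq0$, so
Proposition~\ref{comparison} yields a map $F\to A$ whose cone vanishes at
$\fm$, and hence at $\mathfrak p$. This cone lies in $\Dbc(X)$, so we can
take $V$ to be the complement of its support.

The last assertion follows because $\Supp A=X$.
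\end{proof}

\begin{theorem}\label{main}
Let $(F,\rho)$ be an $A$-rigid pair. There is exactly one quasi-coherent
ideal $I=I^2$ for which an isomorphism $(F,\rho)\iso(IA,\rho_I)$ exists,
and this isomorphism is unique.
\end{theorem}

\begin{proof}
The ideal must satisfy $\Supp I=\Supp F$. By Lemma~\ref{local} and
Example~\ref{canonical} there is exactly one such $I$. Both pairs vanish
off the open-and-closed set $\Supp F$, so we may assume $\Supp F=X$ and
$I=\OX$. Then $F$ is locally isomorphic to $A$.

Let $V$ be an open set that admits an isomorphism
$\psi\colon F|_V\to A|_V$. Over $V$, the composite
\[
c(\psi):=(\rho^A)^{-1}\circ S(\psi)\circ\rho\circ\psi^{-1}
\]
is an automorphism of $A|_V$, that is, a unit of $\Gamma(V,\OX)$. Its
formation commutes with restriction, and $\psi$ is a morphism of rigid
pairs precisely when $c(\psi)=1$. The isomorphisms $F|_V\to A|_V$ are the
maps $u\psi$ with $u$ a unit, and $S(u\psi)=u^2S(\psi)$ gives
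\[
c(u\psi)=u\,c(\psi).
\]
So over $V$ there is exactly one isomorphism of rigid pairs, namely
$\phi_V:=c(\psi)^{-1}\psi$. These sets $V$ cover $X$, and by uniqueness
the maps $\phi_V$ agree on overlaps.

The complex $F^\dagger$ is locally isomorphic to $A^\dagger\simeq\OX$, so
its cohomology is concentrated in degree zero. By \ref{functors}(b), the
presheaf
\[
W\longmapsto\Hom_{\D(W)}(F|_W,A|_W)\cong H^0(W,F^\dagger)
\cong\Gamma\bigl(W,H^0(F^\dagger)\bigr)
\]
is therefore a sheaf. Hence the $\phi_V$ glue to a morphism $F\to A$, which
is an isomorphism because it is one locally. The preceding paragraph now
applies with $V=X$.
\end{proof}

This completes the proof of Theorem~\ref{imain}.

\subsection{Summands, morphisms and gluing}\label{consequences}

The next two corollaries recover \cite[3.1.7]{AIL2} and
\cite[3.2.1]{AIL2}, respectively.

\begin{corollary}
For $F\in\D(X)$ the following are equivalent.
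\begin{enumerate}[\quad\rm(i)]
\item $F$ is $A$-rigid.
\item $F\simeq IA\simeq I\dt XA\simeq I^\dagger$ for a quasi-coherent ideal
$I$ with $I^2=I$.
\item $F\simeq i_*i^*A$, where $i\colon U\to X$ is the inclusion of an
open-and-closed subset.
\item $F$ admits a monomorphism to $A$ in $\D(X)$.
\end{enumerate}
In that case $U=\Supp F=\Supp I$, so that $F$ determines $U$ and $I$.
\end{corollary}

\begin{proof}
For $U=\Supp I$, each of $IA$, $I\dt XA$, $I^\dagger$ and $i_*i^*A$
corresponds to the object $(A|_U,0)$ of $\D(U)\times\D(X\setminus U)$.
This is a direct summand of $A$ with support $U$. Given
Theorem~\ref{imain}, only (iv)${}\Rightarrow{}$(iii) remains.

A monomorphism $\theta\colon F\to A$ in a triangulated category has a left
inverse $\pi$. The endomorphism $\theta\pi$ of $A$ is an idempotent of
$\Gamma(X,\OX)$, so it is $1$ on an open-and-closed set $U$ and $0$
elsewhere. Over $U$ the map $\theta$ is an isomorphism. Over
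$X\setminus U$ one has $\id_F=\pi(\theta\pi)\theta=0$.
\end{proof}

\begin{corollary}\label{morphisms}
Let $(F,\rho)$ be an $A$-rigid pair with support $U$, and regard
$B:=\Gamma(U,\OX)$ as a direct factor of\/ $\Gamma(X,\OX)$.
\begin{enumerate}[\quad\rm(1)]
\item Any $A$-rigid pair with support $U$ is uniquely isomorphic to
$(F,\rho)$.
\item Each rigidifying isomorphism of $F$ is $u\rho$ for a unique unit $u$
of $B$, and the isomorphism $(F,\rho)\to(F,u\rho)$ is multiplication
by $u$.
\item Each endomorphism of $(F,\rho)$ is multiplication by a unique
idempotent of $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives (1), and shows that the endomorphism ring of $F$
is $B$. In particular, if $\rho'$ also rigidifies $F$ then
$\rho^{-1}\rho'$ is a unit $u$ of $B$. An element $a\in B$ defines a
morphism $(F,\rho)\to(F,u\rho)$ if and only if $ua\rho=a^2\rho$, that is,
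$ua=a^2$. Taking $a=u$ gives (2), and taking $u=1$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{igluing}}]
The sets $\Supp F_\alpha$ agree on overlaps, so their union $U$ satisfies
$U\cap V_\alpha=\Supp F_\alpha$. By Lemma~\ref{local}, $U$ is open and
closed. By Corollary~\ref{morphisms}(1), an $A$-rigid pair has the required
restrictions precisely when its support is $U$. Such a pair exists by
Example~\ref{canonical}, and the same corollary gives its uniqueness.
\end{proof}

\appendix

\section{Background on derived functors}\label{background}

We state the general facts that were quoted in the text.

\begin{chunk}\label{functors}
On a scheme $X$ the bifunctors $\dt X$ and $\RH$ are defined on all of
$\D(X)$. They commute with restriction to open subsets, and on morphisms
they are $\Gamma(X,\OX)$-linear in each variable. For $P,F,G\in\D(X)$ and
$V\subseteq X$ open there are natural isomorphisms
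\begin{align*}
\Hom_{\D(X)}(P\dt XF,G)&\cong\Hom_{\D(X)}\bigl(P,\RH(F,G)\bigr),\tag{a}\\
\Hom_{\D(V)}(F|_V,G|_V)&\cong H^0\bigl(V,\RH(F,G)\bigr),\tag{b}
\end{align*}
and (b) is compatible with shrinking $V$. Here $H^0(V,-)$ denotes
hypercohomology. See \cite[\S\S2.4--2.6]{Lp}.
\end{chunk}

\begin{chunk}\label{affine}
Let $X=\Spec R$ with $R$ noetherian. Sheafification $M\mapsto M^\sim$ is a
fully faithful exact functor $\D(R)\to\D(X)$, whose essential image
consists of the complexes with quasi-coherent cohomology \cite[5.5]{BN}.
It commutes with derived tensor products, and restricts to an equivalence
$\Dbf(R)\to\Dbc(X)$. For $M,C\in\Dbf(R)$, a bounded-above resolution of
$M$ by finite free modules gives a natural isomorphism
\[
\Rhom(M,C)^\sim\iso\RH(M^\sim,C^\sim),
\]
which for $M=C$ is compatible with the homothety maps.
\end{chunk}

\end{document}
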